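# A short proof that unconditional bases of finite sums of $\ell_p$ spaces split, $0<p\le\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac and Ansorena, completing work of Edelstein–Wojtaszczyk and Ortyński, proved that every unconditional basis of a finite direct sum $\bigoplus_{p\in A}\ell_p$, $A\subset(0,\infty]$, splits into bases of the summands. We give a short, self-contained proof that treats all exponents at once and uses no earlier splitting or uniqueness theorem. The partition is read off from the diagonals of the canonical projections, and an average over signs shows that it works.

## 1. Introduction

The scalar field $\mathbb F$ is $\mathbb R$ or $\mathbb C$, operators are bounded and linear, and $\ell_\infty$ stands for $c_0$. Fix a nonempty finite set $A\subset(0,\infty]$ and put
$$X=\bigoplus_{p\in A}\ell_p .$$
We regard each $\ell_p$ as a subspace of $X$ and write $P_p\colon X\to X$ for the canonical projection onto it.

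Let $(x_j)_{j\in\mathbb N}$ be an unconditional basis of $X$, with coefficient functionals $(x_j^*)$. For every $j$ we have $\sum_{p\in A}x_j^*(P_px_j)=1$. Hence there is a partition $(J_p)_{p\in A}$ of $\mathbb N$, a priori allowing empty parts, such that
$$|x_j^*(P_px_j)|\ge \frac1{|A|}\qquad(p\in A,\ j\in J_p).\tag{1}$$

**Theorem.** *For every partition satisfying* (1) *and every $p\in A$, the closed linear span of $(x_j)_{j\in J_p}$ is isomorphic to $\ell_p$. In particular, every unconditional basis of $X$ splits into unconditional bases of the summands.*

### Previous results

The existence of a splitting was proved

- by Edelstein and Wojtaszczyk [9] for $A\subset[1,\infty]$;
- by Ortyński [14] when $1\notin A$;
- by Albiac and Ansorena [1, Theorem 1.1] for arbitrary $A$.

Wojtaszczyk [18] proved the corresponding result for any two Banach spaces such that every operator from the first to the second is compact. Casazza, Kalton and Tzafriri [7] studied such decompositions for Banach lattices.

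The proof in [1] applies the Edelstein–Wojtaszczyk theorem to the Banach envelope of $X$ and then returns to $X$. The return uses the splitting of complemented subspaces in sums of totally incomparable spaces, and Kalton's theorems on L-convex lattices [10] and Banach envelopes [11]. It also uses the Casazza–Kalton theory of anti-Euclidean spaces [6], in the quasi-Banach form of [4], together with Grothendieck's theorem.

The later splitting principles in [2, 3] cover further spaces. They take Wojtaszczyk's theorem as an input and still reach non-locally convex spaces through the Banach envelope. I know of no earlier proof of the full theorem that avoids this route.

### What is new

The contribution is the proof, which uses none of the results above. It needs two classical facts, Pitt's theorem and a scalar inequality of Bonami, and we include their short proofs. Otherwise we use only basic facts about bases and compact operators, and the open mapping theorem. The cases of Edelstein–Wojtaszczyk and Ortyński are proved along with the rest, and the exponent $p=1$ needs no separate treatment.

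The key step is Proposition 3. It shows that a certain operator is compact by writing it as an average of operators that are compact by Pitt's theorem. For $q<1$, averages in $\ell_q$ are uncontrolled in general: the mean of the first $n$ unit vectors has quasi-norm $n^{1/q-1}$. Our family, however, is *quadratic* in the signs, so Bonami's inequality can replace convexity.

Several ideas are borrowed.

- Extracting the diagonal of an operator by averaging over signs is classical [12, Proposition 1.c.8].
- Sorting vectors by a large diagonal entry is a familiar device in this subject; see, for example, [1, Section 3].
- In Banach spaces, strong integrals of compact operators are known to be compact; see Voigt [17].
- The use of Fredholm operators in splitting problems goes back to [9, 18].

## 2. Notation and two classical lemmas

Give $X$ the quasi-norm $\|x\|=\max_{p\in A}\|P_px\|_p$. If $r=\min(A\cup\{1\})$, then $\|\cdot\|^r$ is subadditive, both on vectors and on operators. In particular, the Neumann series shows that $I+T$ is invertible whenever $\|T\|<1$.

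Let $R_m\colon X\to X$ set the first $m$ coordinates of every summand to zero. These projections are contractions, commute with each $P_p$, and tend to $0$ pointwise, hence uniformly on compact sets. Moreover, $I-R_m$ has finite rank. Consequently, for an operator $K$ on $X$,
$$K\text{ is compact}\iff\|R_mK\|\to0.\tag{2}$$

We use unconditionality in its standard form (see [1, Section 2]). For every bounded scalar sequence $\gamma$, the multiplier
$$M_\gamma x=\sum_j\gamma_j\,x_j^*(x)\,x_j$$
is an operator on $X$, and $\|M_\gamma\|\le C\sup_j|\gamma_j|$ with $C$ independent of $\gamma$.

Throughout, $\varepsilon=(\varepsilon_j)$ is a sequence of independent uniform signs and $\mathbb E$ denotes expectation.

**Lemma 1** (Pitt [15]; see [8] for the quasi-Banach range). *If $p,q\in A$ and $p<q$, then $P_pTP_q$ is compact for every operator $T$ on $X$.*

*Proof.* Suppose that $K=P_pTP_q$ is not compact. By (2), the nonincreasing sequence $\|R_mK\|$ has a limit greater than some $\delta>0$. For fixed $k$, the operator $K-KR_k$ has finite rank, so (2) gives
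$$\|R_kKR_k\|\ge\lim_m\|R_mKR_k\|=\lim_m\|R_mK\|>\delta .$$
We can therefore choose recursively vectors $u_1,u_2,\dots$ in the unit ball of $\ell_q$ with disjoint finite supports, and disjoint finite sets $F_1,F_2,\dots\subset\mathbb N$, such that
$$\sum_{k\in F_i}|(Ku_i)(k)|^p>\delta^p\qquad\text{for all } i.$$

For scalars $a_1,\dots,a_n$ and $i\le n$ we have $\mathbb E|\sum_j\varepsilon_ja_j|^p\ge\frac12|a_i|^p$, because $\max(|b+a_i|,|b-a_i|)\ge|a_i|$ for every scalar $b$. Apply this with $a_j=(Ku_j)(k)$, and sum over $k\in F_i$ and $i\le n$. We obtain
$$\tfrac12\,n\,\delta^p\le\mathbb E\Big\|K\sum_{j\le n}\varepsilon_ju_j\Big\|^p\le\|K\|^p\,n^{p/q},$$
where $p/\infty=0$. This is false for large $n$. ∎

**Lemma 2** (Bonami [5]). *If $f$ is a scalar polynomial of degree at most $2$ in $\varepsilon_1,\dots,\varepsilon_n$, then*
$$|\mathbb Ef|^s\le81\,\mathbb E|f|^s\qquad(0<s<\infty).$$

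*Proof.* We first recall the usual induction on $n$ (see [13, §9.1]), which gives
$$\mathbb E|f|^4\le9^d\,(\mathbb E|f|^2)^2$$
for polynomials of degree at most $d$. This is clear for constants. Otherwise write $f=g+\varepsilon_nh$, where $g$ and $h$ are polynomials in $\varepsilon_1,\dots,\varepsilon_{n-1}$ of degrees at most $d$ and $d-1$. Put $a=\mathbb E|g|^2$ and $b=\mathbb E|h|^2$, so that $\mathbb E|f|^2=a+b$. Averaging over $\varepsilon_n$, and then using Cauchy–Schwarz and the inductive hypothesis, we get
$$\mathbb E|f|^4\le\mathbb E\big(|g|^4+6|g|^2|h|^2+|h|^4\big)\le9^da^2+2\cdot9^dab+9^{d-1}b^2\le9^d(a+b)^2 .$$

For $s\ge1$ the lemma follows from Jensen's inequality. For $s<1$, we may assume $\mathbb E|f|^2=1$, so that $|\mathbb Ef|\le1$ and $\mathbb E|f|^4\le81$. Hölder's inequality gives
$$1=(\mathbb E|f|^2)^{4-s}\le(\mathbb E|f|^s)^2\,(\mathbb E|f|^4)^{2-s}\le(81\,\mathbb E|f|^s)^2 .$$
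Hence $|\mathbb Ef|^s\le1\le81\,\mathbb E|f|^s$. ∎

## 3. Proof of the theorem

Fix a partition satisfying (1). Let $S_p=M_{\mathbf 1_{J_p}}$ be the basis projection onto
$$Y_p=\overline{\operatorname{span}}\{x_j:j\in J_p\}.$$
Thus $\sum_pS_p=I$, and $S_pS_q=0$ for $p\ne q$.

**Proposition 3.** *If $p,q\in A$ and $p\ne q$, then $K=P_qS_pP_q$ is compact.*

*Proof.* Put $w_j=1/x_j^*(P_px_j)$ for $j\in J_p$, and $w_j=0$ otherwise. By (1), the sequence $w$ is bounded. Writing $\varepsilon w=(\varepsilon_jw_j)_j$, define
$$K_\varepsilon=P_q\,M_\varepsilon\,P_p\,M_{\varepsilon w}\,P_q .$$
These operators are uniformly bounded. Each is compact by Lemma 1, applied to $P_qM_\varepsilon P_p$ if $q<p$ and to $P_pM_{\varepsilon w}P_q$ if $p<q$.

Fix $x\in X$. If we replace $\varepsilon$ by $(\varepsilon_1,\dots,\varepsilon_n,0,0,\dots)$ in both multipliers, then $K_\varepsilon x$ becomes
$$f_n(\varepsilon)=\sum_{i,j\le n}\varepsilon_i\varepsilon_j\,w_j\,x_j^*(P_qx)\,x_i^*(P_px_j)\,P_qx_i .$$
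The truncated multipliers are uniformly bounded and converge pointwise to the full ones. So the functions $f_n$ are uniformly bounded, and $f_n(\varepsilon)\to K_\varepsilon x$ for every $\varepsilon$. In particular, $\varepsilon\mapsto K_\varepsilon x$ is measurable. Only the terms with $i=j$ survive in the finite average $\mathbb Ef_n$, so the choice of $w$ gives
$$\mathbb Ef_n=\sum_{j\le n,\ j\in J_p}x_j^*(P_qx)\,P_qx_j\longrightarrow Kx .$$

All these vectors lie in $\ell_q$. Apply Lemma 2 to the $k$-th coordinate of $f_n$ and let $n\to\infty$. By bounded convergence,
$$|(Kx)(k)|^s\le81\,\mathbb E\,|(K_\varepsilon x)(k)|^s\qquad(k\in\mathbb N,\ 0<s<\infty).$$
If $q<\infty$, take $s=q$ and sum over $k>m$. If $q=\infty$, take $s=1$ and the supremum over $k>m$. In both cases $\|R_mKx\|^s\le81\,\mathbb E\|R_mK_\varepsilon x\|^s$. Since $x$ was arbitrary,
$$\|R_mK\|^s\le81\,\mathbb E\,\|R_mK_\varepsilon\|^s .$$

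The integrand is measurable, because the operator quasi-norm is a supremum over a countable dense subset of the unit ball. It is bounded uniformly in $m$ and $\varepsilon$. By (2), it tends to $0$ as $m\to\infty$ for every $\varepsilon$. Bounded convergence now gives $\|R_mK\|\to0$, so $K$ is compact. ∎

*Proof of the Theorem.* Consider the operator
$$U=\sum_{p\in A}S_pP_p,\qquad\text{which satisfies}\qquad S_pU=UP_p\quad(p\in A).\tag{3}$$

**Step 1: $U$ has finite-dimensional kernel and finite-codimensional range.** Write
$$U-I=\sum_{p,q\in A}P_q(S_p-I)P_p .$$
The terms with $q<p$ are compact by Lemma 1. The term with $q=p$ equals $-\sum_{t\ne p}P_pS_tP_p$, which is compact by Proposition 3. The sum $L$ of the terms with $q>p$ is strictly triangular, so $L^{|A|}=0$ and $I+L$ is invertible. Therefore
$$U=(I+L)(I+H)$$
for some compact operator $H$.

By (2), there is $k$ with $\|R_kH\|<1$. Then $V=(I+L)(I+R_kH)$ is invertible, and $F=U-V=(I+L)(I-R_k)H$ has finite rank. Step 1 follows, since
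$$\ker U\subset V^{-1}F(X)\qquad\text{and}\qquad X=U(X)+F(X).$$

**Step 2: $Y_p$ is isomorphic to $\ell_p$.** The finite-dimensional spaces $\ker U\cap R_m(X)$ decrease with $m$ and have intersection $\{0\}$. So we can fix $m$ such that $U$ is injective on $R_m(X)$. By Step 1, and since $I-R_m$ has finite rank, $UR_m(X)$ has finite codimension in $X$. Applying $S_p$ and using (3), we see that
$$S_pUR_m(X)=U(R_m\ell_p)$$
is a subspace of finite codimension in $S_p(X)=Y_p$. Let $E$ be an algebraic complement of it in $Y_p$, and put $d=\dim E<\infty$. The map
$$E\oplus R_m\ell_p\longrightarrow Y_p,\qquad(e,z)\longmapsto e+Uz,$$
is a continuous linear bijection between quasi-Banach spaces. By the open mapping theorem, which holds for complete metrizable topological vector spaces [16, 2.11–2.12], it is an isomorphism. Hence
$$Y_p\cong E\oplus R_m\ell_p\cong\mathbb F^d\oplus\ell_p\cong\ell_p .\qquad∎$$
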